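\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\PA}{\mathbb{P}_A}
\newcommand{\BR}{B_{\mathbb{R}}}

\title{The continuous Grothendieck theorem in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blei proved that for every infinite set $A$ there is a bounded, odd map $\Phi$
from the unit ball of $l^2(A)$ into $L^\infty(\{-1,1\}^A)$, continuous both
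weakly and in the $L^2$-norm, such that
$\langle\x,\y\rangle=\int\Phi(\x)\Phi(\overline{\y})$. His map is the sum of a
recursively defined series of Riesz products. Here the theorem is proved by
writing down a single formula. The map is the odd part of a normalized imaginary
exponential of a Gaussian process with covariance $-\log(1-\x\cdot\y)$. The
verification needs only the Gaussian characteristic function and the power
series of the logarithm, and it gives $\|\Phi(\x)\|_{L^\infty}\le 4$.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

\subsection{The inequality}
Fix an infinite set $A$. Let $B$ be the closed unit ball of the complex Hilbert
space $l^2(A)$, and let $\BR$ be the set of real vectors in $B$. We write
\[
\x\cdot\y:=\sum_{\alpha\in A}\x(\alpha)\y(\alpha),
\qquad \langle\x,\y\rangle:=\x\cdot\overline{\y}.
\]
The inequality of \citet{Gro}, in the form due to \citet{LP}, provides an
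absolute constant $C$ with
\begin{equation}\label{GI}
\Big|\sum_{j,k}a_{jk}\langle\x_j,\y_k\rangle\Big|
\le C\sup\Big\{\Big|\sum_{j,k}a_{jk}s_jt_k\Big|:\ |s_j|\le1,\ |t_k|\le1\Big\}
\end{equation}
for all finite matrices $(a_{jk})$ and all $\x_j,\y_k\in B$. Its history is
surveyed in \citet{Pis}. For recent work on the best constant, see \citet{Saha}.

\subsection{A continuous Parseval-like formula}
By duality, \eqref{GI} amounts to writing the inner product as an integral of
products of uniformly bounded functions. Duality gives no information on how
these functions vary with the vectors. The main theorem of
\citet[Theorem 3.5]{Blei11} shows that they can be made to vary continuously,
and that the underlying probability space can be taken to be
$\Omega_A:=\{-1,1\}^A$ with its uniform product measure $\PA$.

\begin{theorem}\label{main}
For every infinite set $A$ there is an injective map
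$\Phi:B\to L^\infty(\Omega_A,\PA)$ such that:
\begin{enumerate}
\item[\bf(i)] $\|\Phi(\x)\|_{L^\infty}\le4$ for $\x\in B$, and
$\|\Phi(\x)\|_{L^\infty}\le2$ for $\x\in\BR$;
\item[\bf(ii)] $\Phi(-\x)=-\Phi(\x)$ for $\x\in B$;
\item[\bf(iii)] $\displaystyle\langle\x,\y\rangle
=\int_{\Omega_A}\Phi(\x)\Phi(\overline{\y})\,d\PA$ for $\x,\y\in B$;
\item[\bf(iv)] $\Phi$ is continuous from the weak topology of $B$ to the weak*
topology of $L^\infty(\Omega_A,\PA)$;
\item[\bf(v)] $\Phi$ is continuous from the $l^2$-norm to the
$L^2(\Omega_A,\PA)$-norm.
\end{enumerate}
\end{theorem}

Blei's statement has an absolute constant in place of $4$, and his construction
gives about $5.67$. Parts (i) and (iii) yield \eqref{GI} upon integration.
Parts (iv) and (v) are what extend Grothendieck's theorem to kernels on
topological spaces \citep[Corollary 3.6]{Blei11}.

\subsection{Earlier proofs}
Blei's proof, which grew out of \citet{Blei77}, proceeds by successive
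corrections. A Riesz product reproduces the coordinates of $\x$, at the price
of unwanted Walsh coefficients of higher order. These coefficients form a
shorter vector, which is fed into a second Riesz product, and so on. One must
estimate the error at each stage, show that the errors cancel in an alternating
series, and carry both kinds of continuity through the recursion. The later
treatment in \citet{Blei18} also rests on such a cascade.

The standard proof of \eqref{GI} without recursion is that of \citet{Kri}; see
\citet{FLZ} for an elementary account. The signs of two standard Gaussian
variables with correlation $t$ have correlation $\frac2\pi\arcsin t$, and
Krivine undoes the arcsine in advance by forming the sine series from tensor
powers of the vectors. Alon observed that this leads to a formula like (iii)
\citep[\S1.6]{Blei11}. That route needs the arcsine identity. It also needs two
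different embeddings, because the sine series alternates in sign. Finally, it
works with unit vectors, and lengthening a vector to norm one is not a weakly
continuous operation, so that (iv) would call for a further argument.

\subsection{The formula}
We keep Krivine's idea of inverting a correlation function by tensor powers,
but we use the imaginary exponential instead of the sign. For $\x\in\BR$, our
map is
\begin{equation}\label{formula}
\Phi(\x)=\frac{e^{iG(\x/\sqrt2)}-e^{iG(-\x/\sqrt2)}}{i\sqrt{2-\|\x\|_2^2}},
\end{equation}
where $G$ is a centered real Gaussian process with covariance
$-\log(1-\x\cdot\y)$.

The reason for this choice is brief. Once normalized to have mean one, the
imaginary exponentials of two jointly Gaussian variables with covariance $c$
have a product with mean $e^{-c}$. The covariance $c=-\log(1-t)$ turns this
into $1-t$, and taking odd parts removes the constant. The Taylor coefficients
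of $-\log(1-t)$ are positive, so one process serves for both vectors.
Boundedness is visible in \eqref{formula}, and (iv) and (v) both follow from
the value of one more integral. There is no recursion, no error term and no
arcsine identity.

The ingredients are all known. Besides Krivine's idea, we borrow from
\citet{Blei11} the passage to an odd part and the reduction to real vectors.
Normalized Gaussian exponentials are the Wick exponentials of
\citet[Ch.~3]{Jan}. Imaginary exponentials are used as bounded features for
kernels in \citet{RR}, and those of logarithmically correlated fields are
studied as imaginary chaos in \citet{JSW}. What is new, to my knowledge, is the
formula \eqref{formula} and the resulting proof, together with the dyadic
version in \S\ref{riesz}.

The proof occupies \S\ref{tools} and \S\ref{proof}. It uses neither \eqref{GI}
nor any result from the works just cited. The variations in \S\ref{var} are not
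needed for it.

\section{\bf Tools}\label{tools}

All integrals are over $(\Omega_A,\PA)$.

\subsection{Gaussian variables indexed by words}
Let $W:=\bigcup_{n\ge1}A^n$ be the set of nonempty words in the alphabet $A$.
For $w=(\alpha_1,\dots,\alpha_n)\in W$, put $|w|:=n$ and
$\x^w:=\x(\alpha_1)\cdots\x(\alpha_n)$.

Since $A$ is infinite, $W\times\mathbb{N}$ has the cardinality of $A$. We may
therefore relabel the coordinate functions on $\Omega_A$ as $r_{w,j}$
($w\in W$, $j\ge1$). The variables $\sum_{j\ge1}2^{-j-1}(1+r_{w,j})$ are
independent and uniform on $[0,1]$. Applying to them the inverse of the normal
distribution function, we get independent standard Gaussian variables $g_w$
($w\in W$) on $\Omega_A$.

If $(c_w)$ is real and square-summable, then $Z=\sum_wc_wg_w$ converges in
$L^2$ and is a centered Gaussian variable, so that
\begin{equation}\label{char}
\int e^{iZ}=\exp\Big(-\frac12\int Z^2\Big).
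\end{equation}

\subsection{Exponentials}
For real $\x\in l^2(A)$ with $\|\x\|_2<1$, define
\begin{equation}\label{GE}
G(\x):=\sum_{w\in W}\frac{\x^w}{\sqrt{|w|}}\,g_w,
\qquad
E(\x):=\frac{e^{iG(\x)}}{\sqrt{1-\|\x\|_2^2}}.
\end{equation}

\begin{lemma}\label{key}
Let $\x,\y$ be real vectors of norm less than $1$. Then $G(\x)$ is well defined,
$|E(\x)|=(1-\|\x\|_2^2)^{-1/2}$, and
\begin{equation}\label{two}
\int E(\x)E(\y)=1-\x\cdot\y,
\qquad
\int E(\x)\overline{E(\y)}=\frac1{1-\x\cdot\y}.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying out gives $\sum_{|w|=n}\x^w\y^w=(\x\cdot\y)^n$. The case $\y=\x$
shows that the coefficients of $G(\x)$ are square-summable. Thus $G(\x)$ is a
real random variable, whence the value of $|E(\x)|$, and
\[
\int G(\x)G(\y)=\sum_{n\ge1}\frac{(\x\cdot\y)^n}{n}=-\log(1-\x\cdot\y).
\]
Now \eqref{char} with $Z=G(\x)\pm G(\y)$ reads
\[
\int e^{iG(\x)}e^{\pm iG(\y)}
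=\sqrt{1-\|\x\|_2^2}\ \sqrt{1-\|\y\|_2^2}\ (1-\x\cdot\y)^{\pm1},
\]
which is \eqref{two}.
\end{proof}

\subsection{Continuity}
A map into a Hilbert space inherits continuity from its Gram kernel. This is a
standard principle in the theory of reproducing kernels \citep{Aro}, and we
prove the form that we need.

\begin{lemma}\label{cont}
Let $\phi:\BR\to L^\infty$ be uniformly bounded, and put
$\kappa(\x,\y):=\int\phi(\x)\overline{\phi(\y)}$.
\begin{enumerate}
\item[\bf(a)] If $\kappa$ is jointly norm-continuous, then $\phi$ is continuous
from the $l^2$-norm to the $L^2$-norm.
\item[\bf(b)] If $\kappa(\cdot,\y)$ is weakly continuous for every $\y$, then
$\phi$ is continuous from the weak topology to the weak* topology.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from
$\|\phi(\x)-\phi(\y)\|_{L^2}^2
=\kappa(\x,\x)+\kappa(\y,\y)-2\operatorname{Re}\kappa(\x,\y)$.

For (b), let $M$ be the space of all $f\in L^1$ for which
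$\x\mapsto\int\phi(\x)\overline f$ is weakly continuous on $\BR$. It is closed
in $L^1$, because $\phi$ is uniformly bounded and uniform limits preserve
continuity. Hence $M\cap L^2$ is a closed subspace of $L^2$. This subspace
contains every $\phi(\y)$ by hypothesis, and it trivially contains every
$f\in L^2$ orthogonal to all the $\phi(\y)$. So $M\supset L^2$, and by density
$M=L^1$.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}\label{proof}

\subsection{The map}\label{themap}
For $\x\in\BR$, set
\begin{equation}\label{def}
\Phi(\x):=\frac{E(\x/\sqrt2)-E(-\x/\sqrt2)}{i\sqrt2},
\end{equation}
which is \eqref{formula}. This map is odd. Both terms in the numerator have
modulus at most $\sqrt2$, so $|\Phi(\x)|\le2$.

\subsection{Two integrals}
Let $\x,\y\in\BR$, and write $t:=\frac12\,\x\cdot\y\in[-\frac12,\frac12]$.
Expanding the products and applying \eqref{two} to each of the four terms, we
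obtain
\begin{align}
\int\Phi(\x)\Phi(\y)&=-\frac12\big(2(1-t)-2(1+t)\big)=\x\cdot\y,\label{par}\\
\int\Phi(\x)\overline{\Phi(\y)}
&=\frac12\Big(\frac2{1-t}-\frac2{1+t}\Big)
=\frac{4\,\x\cdot\y}{4-(\x\cdot\y)^2}.\label{gram}
\end{align}

\subsection{Weak continuity and norm continuity}
The right side of \eqref{gram} is a continuous function of
$\x\cdot\y\in[-1,1]$. It is therefore jointly norm-continuous, and weakly
continuous in $\x$. By Lemma \ref{cont}, $\Phi$ satisfies (iv) and (v) on $\BR$.

\subsection{Complex vectors}\label{complex}
For $\x\in B$, put
$\Phi(\x):=\Phi(\operatorname{Re}\x)+i\,\Phi(\operatorname{Im}\x)$. This agrees
with \eqref{def} on $\BR$, since $\Phi(\mathbf0)=0$. The maps
$\operatorname{Re},\operatorname{Im}:B\to\BR$ are odd, weakly continuous and
norm-continuous, so (i), (ii), (iv) and (v) hold on $B$. By bilinearity,
\eqref{par} extends to all $\x,\y\in B$, and replacing $\y$ by $\overline{\y}$
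gives (iii). Finally, (iii) shows that $\Phi(\x)$ determines
$\langle\x,\y\rangle$ for every $\y\in B$, so $\Phi$ is injective. \qed

\section{\bf Two variations}\label{var}

\subsection{A map on the whole space}
The abstract of \citet{Blei11} states the result for all of $l^2(A)$. As in
that paper, this form follows by homogeneous extension.

\begin{corollary}
Let $\Psi(\mathbf0):=0$, and let $\Psi(\x):=\|\x\|_2\,\Phi(\x/\|\x\|_2)$ for
nonzero $\x\in l^2(A)$. Then $\Psi$ is continuous from the $l^2$-norm to the
$L^2$-norm, and for $\x,\y\in l^2(A)$ and $c\in\mathbb{R}$,
\[
\|\Psi(\x)\|_{L^\infty}\le4\|\x\|_2,\qquad \Psi(c\x)=c\Psi(\x),\qquad
\langle\x,\y\rangle=\int\Psi(\x)\Psi(\overline{\y}).
\]
\end{corollary}

\begin{proof}
The displayed assertions follow from (i), (ii) and (iii), respectively.
Continuity follows from (v) away from $\mathbf0$, and from the norm bound at
$\mathbf0$.
\end{proof}

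\subsection{A single Riesz product}\label{riesz}
One may prefer to stay within Walsh analysis, as Blei does. In that setting his
whole cascade can be replaced by one Riesz product, provided that its factors
are indexed by words rather than by letters.

A word is \emph{primitive} if it is not a power of a shorter word. Every word
is a power of a unique primitive word, and a primitive word of length $n$ has
exactly $n$ cyclic shifts, all of them primitive \citep[Ch.~1]{Lot}. Let
$L\subset W$ contain exactly one word from each cyclic class of primitive
words. The next identity is classical and goes back to \citet{Witt}.

\begin{lemma}\label{witt}
If $\z\in l^1(A)$ is real and $\|\z\|_1<1$, then
$\prod_{v\in L}(1-\z^v)=1-\sum_{\alpha\in A}\z(\alpha)$.
\end{lemma}

\begin{proof}
Since $\sum_{w\in W}|\z^w|=\sum_{n\ge1}\|\z\|_1^n<\infty$, we may group words
according to their primitive roots:
\[
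-\log\Big(1-\sum_\alpha\z(\alpha)\Big)=\sum_{w\in W}\frac{\z^w}{|w|}
=\sum_{v\in L}\sum_{k\ge1}|v|\,\frac{(\z^v)^k}{k|v|}
=-\sum_{v\in L}\log(1-\z^v).\qedhere
\]
\end{proof}

Choose distinct coordinate functions $r_v$ ($v\in L$) on $\Omega_A$. For real
$\x$ with $\|\x\|_2<1$, consider the Riesz product
\[
R(\x):=\prod_{v\in L}(1+i\,\x^vr_v)
=\sum_{\text{finite }F\subset L}\ \prod_{v\in F}(i\,\x^vr_v).
\]

\begin{proposition}
If $E$ is replaced by $R$ in \eqref{def}, the resulting map, extended to $B$ as
in \S\ref{complex}, satisfies all the conclusions of Theorem \ref{main}.
\end{proposition}

\begin{proof}
By Lemma \ref{witt} with $\z(\alpha)=\x(\alpha)^2$,
\[
\prod_{v\in L}\big(1+(\x^v)^2\big)\le\prod_{v\in L}\big(1-(\x^v)^2\big)^{-1}
=\frac1{1-\|\x\|_2^2}.
\]
The left side is the sum of the squared moduli of the Walsh coefficients of
$R(\x)$, and it also bounds the squared modulus of each finite partial product.
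The partial products therefore converge in $L^2$, and
$|R(\x)|\le(1-\|\x\|_2^2)^{-1/2}$.

Let $\y$ be another such vector, and put
$q(\x,\y):=\sum_\alpha\x(\alpha)^2\y(\alpha)^2$. Parseval's formula and
Lemma \ref{witt} give
\begin{align*}
\int R(\x)R(\y)&=\prod_{v\in L}(1-\x^v\y^v)=1-\x\cdot\y,\\
\int R(\x)\overline{R(\y)}&=\prod_{v\in L}(1+\x^v\y^v)
=\prod_{v\in L}\frac{1-(\x^v\y^v)^2}{1-\x^v\y^v}
=\frac{1-q(\x,\y)}{1-\x\cdot\y}.
\end{align*}
Thus \S\ref{themap} and \eqref{par} are unchanged, while the right side of
\eqref{gram} acquires the factor $1-q(\x,\y)/4$. The function $q$ is jointly
norm-continuous on $\BR\times\BR$, because $\x\mapsto(\x(\alpha)^2)_\alpha$ is
Lipschitz from $\BR$ to $l^2(A)$. For fixed $\y$ it is weakly continuous in
$\x$, because its defining series converges uniformly on $\BR$. Lemma
\ref{cont} and \S\ref{complex} now apply as before.
\end{proof}

\begin{remark}
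\textbf{i.} In this version, every Walsh coefficient of $\Phi(\x)$,
$\x\in\BR$, is a constant multiple of a monomial in the coordinates of $\x$.
The coefficient of $r_v$ for the one-letter word $v=(\alpha)$ is $\x(\alpha)$.

\smallskip\noindent
\textbf{ii.} Products of the form $\prod(1+ia_vr_v)$, which go back to
\citet{SZ}, are also Blei's building blocks. The cancellation that he arranges
stage by stage is supplied here all at once by Witt's identity.
\end{remark}

\section{\bf What is left open}

The bound in Theorem \ref{main} gives \eqref{GI} with $C=16$, and with $C=4$
for real vectors. These values are far from the best known ones, and we have
made no attempt to reduce them.

\begin{problem}
What is the infimum of the constants that can replace $4$ in Theorem
\ref{main}(i)?
\end{problem}

Blei also adapts his recursion to the duality between $l^p$ and $l^q$ and to
multilinear functionals \citep[Theorem 9.1 and \S12]{Blei11}. Those extensions
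are not reproved here.

\begin{problem}
Can the maps used in those extensions also be given by closed formulas like
\eqref{formula}?
\end{problem}

\end{document}
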